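\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ST}{\mu_{\mathrm{ST}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Trigonometric polynomials and symmetric powers]{Nonnegative trigonometric polynomials and zero-free regions for symmetric power $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11M26, 42A05; Secondary: 11F30, 11F66}
\keywords{Zero-free region, nonnegative trigonometric polynomials, symmetric power $L$-functions, Sato--Tate distribution.}

\begin{abstract}
The Riemann zeta-function is the case $m=0$ of the symmetric power $L$-function $L(s,\Sym^m f)$ of a non-CM newform $f$ of weight $k$ and level $q$.
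We prove that for every $m\geq1$ this function has no zeros $\sigma+it$ with
$\sigma\geq1-1/(4.88(m+1)\log T+200m\log((m+1)kq))$, where $T=\max\{1,\abs{t}\}$.
This extends the region of Mossinghoff and Trudgian to the whole family, with a smaller constant per degree, and reduces the known dependence on $m$ from quadratic to linear.
We then show that the constant per degree tends to zero: the region may be widened by a factor of order $\log\log m$.
We also determine the order of growth in an analogue of Landau's extremal problem, and reduce the relative error in the Sato--Tate law from $(\log x)^{-1/2+o(1)}$ to $(\log x)^{-1+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Write $s=\sigma+it$, and let $\zeta(s)$ be the Riemann zeta-function.
A classical zero-free region for $\zeta(s)$ is one of the shape
\begin{equation}\label{eqClassical}
\sigma>1-\frac{1}{R\log\abs{t}}.
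\end{equation}
The first is due to de la Vall\'ee Poussin.
Mossinghoff and Trudgian \cite{MT}, refining work of Kadiri \cite{Kadiri}, showed that $R=5.573412$ is admissible for $\abs{t}\geq2$.
The constant was later lowered to $5.558691$ by Mossinghoff, Trudgian and Yang \cite{MTY}, and to $4.896$ by Bellotti, Trudgian and Yang \cite{BTY}.
Behind each of these values lies a nonnegative cosine polynomial.

For $\zeta(s)$ itself, these results were overtaken in 2026.
OpenAI \cite{OpenAI} released a proof that $\zeta(s)\neq0$ for $\sigma>7/8$, and Alp\"oge, with Claude, released a formally verified proof of the Riemann hypothesis for Dirichlet $L$-functions; see Banks \cite{Banks} for an account and Liu \cite{Liu} for extensions to number fields.
No further enlargement of the region for $\zeta(s)$ is therefore possible.
In this article we strengthen the theorem of \cite{MT} in a different direction, by extending it to a family of $L$-functions of unbounded degree.
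The family begins with $\zeta(s)$, and to our knowledge no zero-free half-plane reaching into the critical strip is known for any other member.
Our proofs use none of the results just mentioned.

Throughout, $f$ is a holomorphic newform of even weight $k\geq2$ on $\Gamma_0(q)$, without complex multiplication.
For a prime $p\nmid q$, write its $p$th coefficient as $2p^{(k-1)/2}\cos\theta_p$, with $0\leq\theta_p\leq\pi$.
For $m\geq0$ let
\[
L_m(s)=L(s,\Sym^m f)=\prod_{p\mid q}L_p(s,\Sym^m f)\prod_{p\nmid q}\prod_{l=0}^m\bigl(1-e^{i(m-2l)\theta_p}p^{-s}\bigr)^{-1}.
\]
This has degree $m+1$, and $L_0(s)=\zeta(s)$.
The counterpart of $R$ in \eqref{eqClassical} is thus the coefficient of $(m+1)\log\abs{t}$, which we call the constant per degree.

Newton and Thorne \cite{NT} proved that every $L_m(s)$ is automorphic.
From this, Thorner \cite{Thorner} deduced that $L_m(s)\neq0$ for $m\geq1$ and
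\begin{equation}\label{eqThorner}
\sigma\geq1-\frac{c}{m^2\log(kqm(3+\abs{t}))},
\end{equation}
with an absolute constant $c>0$.
Hoey, Iskander, Jin and Trejos Su\'arez \cite{HIJT} gave an explicit version for squarefree $q$.
For $m=1$, squarefree $q$ and $\abs{t}\geq1$, Creech et al.\ \cite{Creech} obtained the width $1/(16.7053\log(kq\abs{t}))$.
Table~\ref{tabHistory} compares these results with ours.
Note that in \eqref{eqThorner} the constant per degree grows linearly with $m$.
Our first theorem shows that it is bounded.

\begin{table}[t]
\centering
\caption{The constant per degree in regions of classical shape.}\label{tabHistory}
\begin{tabular}{lll}
& Function & Constant\\
\hline
Kadiri \cite{Kadiri} & $L_0=\zeta$ & $5.69693$\\
Mossinghoff \& Trudgian \cite{MT} & $L_0$ & $5.573412$\\
Mossinghoff, Trudgian \& Yang \cite{MTY} & $L_0$ & $5.558691$\\
Bellotti, Trudgian \& Yang \cite{BTY} & $L_0$ & $4.896$\\
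Creech et al.\ \cite{Creech} & $L_1$ & $8.35265$\\
Thorner \cite{Thorner} & $L_m$, $m\geq1$ & $O(m)$\\
Theorem~\ref{thmExplicit} & $L_m$, $m\geq1$ & $4.88$\\
Theorem~\ref{thmWide} & $L_m$, $m\geq1$ & $O(1/\log\log(m+2))$\\
\hline
\end{tabular}
\end{table}

\begin{thm}\label{thmExplicit}
Let $m\geq1$, let $t$ be real, and put $T=\max\{1,\abs{t}\}$.
Then $L_m(\sigma+it)\neq0$ for
\begin{equation}\label{eqMain}
\sigma\geq1-\frac{1}{4.88\,(m+1)\log T+200\,m\log((m+1)kq)}.
\end{equation}
\end{thm}

The level is arbitrary, and there is no exceptional real zero.
For $m=0$ and $\abs{t}\geq2$, the region \eqref{eqMain} is that of \cite{MT} with $4.88$ in place of $5.573412$.
That case is a consequence of the Riemann hypothesis, and we claim nothing new for it.

For a given $f$, the width in \eqref{eqMain} has order $1/\log C$ uniformly in $m$ and $t$, where $C$ is the analytic conductor.
This is the most that one expects from the method of de la Vall\'ee Poussin.
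Our second theorem goes past this limit.

\begin{thm}\label{thmWide}
There is an absolute, effectively computable constant $c>0$ such that, with $m$, $t$ and $T$ as in Theorem~\ref{thmExplicit}, we have $L_m(\sigma+it)\neq0$ for
\[
\sigma\geq1-\frac{c\log\log(m+2)}{(m+1)\log((m+1)kqT)}.
\]
\end{thm}

Both theorems rest on new nonnegative polynomials.
In this setting the cosines are replaced by the characters
\[
\chi_j(\theta)=\frac{\sin((j+1)\theta)}{\sin\theta}
\]
of $\mathrm{SU}(2)$, and the extremal problem of Landau studied in \cite{MT} takes the following form.
Let
\[
V(m)=\inf\frac{P(0)-a_0}{(\sqrt{a_m}-\sqrt{a_0})^2},
\]
where $P=\sum_j a_j\chi_j$ runs over the nonnegative polynomials with all $a_j\geq0$ and $a_m>a_0$.
The customary choices of $P$ are squares, which correspond to Rankin--Selberg $L$-functions as in \cite{HR}.
A square involving $\chi_m^2$ has size $m^2$ at $\theta=0$, and this is the source of the factor $m^2$ in \eqref{eqThorner}.
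We show that the true order is $m$.

\begin{thm}\label{thmV}
For every $m\geq1$ we have $m+1\leq V(m)\leq500(m+1)$.
\end{thm}

Section~\ref{secMethod} derives a zero-free region from a nonnegative polynomial in two variables, and Section~\ref{secPolys} constructs the polynomials.
In Section~\ref{secResults} we establish Theorems~\ref{thmExplicit} and~\ref{thmV}; the numerical work there can be done by hand.
Section~\ref{secWide} proves Theorem~\ref{thmWide} and records what remains open.
Section~\ref{secApps} gives the application to the Sato--Tate law.
Implied constants are absolute unless we indicate otherwise.

\section{The method}\label{secMethod}

Let $d\ST=\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$, and write $\av{\Psi}=\int\Psi\,d\ST$.
The $\chi_j$ are orthonormal for this measure, $\abs{\chi_j}\leq\chi_j(0)=j+1$, and
\begin{equation}\label{eqCG}
\chi_j\chi_l=\chi_{j+l}+\chi_{j+l-2}+\cdots+\chi_{\abs{j-l}}.
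\end{equation}
By the coefficients of a polynomial in $\theta$ we always mean those in the basis $\{\chi_j\}$.
By \eqref{eqCG}, a product of polynomials with nonnegative coefficients has nonnegative coefficients.
We put $d=m+1$, and we set $\delta_0=1$ and $\delta_j=0$ for $j\geq1$.
Note that $kq\geq4$, as there is no cusp form of weight $2$ and level $1$.

\subsection{The $L$-functions}
We require the following standard facts.
The local components of $f$ are tempered \cite{Carayol,Deligne}.
For each $j\geq1$ there is a cuspidal automorphic representation of $\mathrm{GL}_{j+1}$ over $\mathbb{Q}$ whose Langlands parameter at every place is $\Sym^j$ of that of $f$ \cite[II, Thm.~A]{NT}.
Hence, by \cite{GJ}, the function
\[
q_j^{s/2}L_j(s)\prod_{\kappa}\pi^{-(s+\kappa)/2}\,\Gamma\Bigl(\frac{s+\kappa}{2}\Bigr)
\]
is entire of order $1$, and is invariant up to sign under $s\mapsto1-s$.
Here $\kappa$ runs over $j+1$ real numbers with
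\[
0\leq\kappa\leq\tfrac12j(k-1)+1\leq\tfrac12(j+1)k.
\]
The same holds for $j=0$, apart from simple poles at $0$ and $1$.
The zeros of this completed function are the nontrivial zeros of $L_j$, and they lie in $0\leq\sigma\leq1$.

We have $q_j\leq q^{j+1}$.
Indeed, let $p\mid q$, and let $b\geq0$ be the largest ramification break of the parameter of $f$ at $p$.
The exponent of $p$ in $q$ is at least $1+b$.
Every break of $\Sym^j$ is at most $b$, so the exponent of $p$ in $q_j$ is at most $(j+1)(1+b)$.

Write $-L_j'/L_j(s)=\sum_n\Lambda_j(n)n^{-s}$, so that $\Lambda_0=\Lambda$ is von Mangoldt's function.
The next lemma lets us treat the ramified primes with no loss.

\begin{lem}\label{lemLocal}
For each prime power $n$ there is a probability measure $\mu_n$ on $[0,\pi]$ such that $\Lambda_j(n)=\Lambda(n)\int\chi_j\,d\mu_n$ for all $j\geq0$.
\end{lem}

\begin{proof}
Let $n=p^\nu$, and let $w$ run over the coset of inertia that contains the $\nu$th power of Frobenius in the Weil group at $p$.
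If the parameter of $f$ at $p$ has trivial monodromy, then it is a representation $\varrho$ with values in $\mathrm{SU}(2)$.
In this case $\Lambda_j(n)/\log p$ is the trace of $w$ on the inertia invariants of $\Sym^j\varrho$, which is the average over $w$ of the trace of $\Sym^j\varrho(w)$.
We take $\mu_n$ to be the distribution of the angle of $\varrho(w)$.

Otherwise the parameter is the twist of the Steinberg parameter by a character $\epsilon$ with $\epsilon^2=1$, and the local factor of $L_j(s)$ is $L(s+j/2,\epsilon^j)$.
Then $\Lambda_j(n)/\log p$ is the average over $w$ of $z^j$, where $z=\epsilon(w)n^{-1/2}\in(-1,1)$.
Since
\[
\sum_{j\geq0}z^j\chi_j(\theta)=\frac{1}{1-2z\cos\theta+z^2}>0,
\]
we may take $d\mu_n$ to be the average over $w$ of $(1-2z\cos\theta+z^2)^{-1}d\ST$.
\end{proof}

Let $F$ be real, even, compactly supported and of class $C^2$, and put $\Phi(s)=\int_{\mathbb{R}}F(u)e^{(s-1/2)u}\,du$.
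For real $\tau$, Weil's explicit formula \cite[\S5.5]{IK} states that
\begin{multline}\label{eqWeil}
\sum_\rho\re\Phi(\rho-i\tau)+2\sum_n\frac{\Lambda_j(n)}{\sqrt n}F(\log n)\cos(\tau\log n)
=2\delta_j\re\Phi(1+i\tau)\\
+F(0)\log q_j+\frac{1}{2\pi}\int_{\mathbb{R}}\Phi(\tfrac12+iv)\sum_\kappa\Bigl\{\re\frac{\Gamma'}{\Gamma}\Bigl(\frac{\frac12+\kappa+i(v+\tau)}{2}\Bigr)-\log\pi\Bigr\}\,dv,
\end{multline}
where $\rho$ runs over the nontrivial zeros of $L_j$, with multiplicity.

\subsection{The main inequality}
Call a polynomial
\[
P(\theta,\varphi)=\sum_{j=0}^J\sum_{l=0}^2a_{j,l}\,\chi_j(\theta)\cos l\varphi
\]
\emph{admissible} if it is nonnegative everywhere and each $a_{j,l}\geq0$.
Set
\[
A=\sum_{j=0}^J(j+1)(a_{j,1}+a_{j,2}),\qquad B=P(0,0).
\]
Like Heath-Brown \cite{HB} and Kadiri \cite{Kadiri}, we smooth with a convolution square.
Let $\psi(v)=\sqrt{30}\max\{\frac14-v^2,0\}$ and $g=\psi*\psi$.
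Then $g$ is even, nonnegative, of class $C^2$ and supported on $[-1,1]$, and
\[
g(v)=1-5v^2+5v^3-v^5\qquad(0\leq v\leq1).
\]
Since $\psi$ has total variation $\sqrt{30}/2$, the Fourier transform $\hat g=\hat\psi^2$ satisfies
\begin{equation}\label{eqGhat}
0\leq\hat g(\tau)=\int_{\mathbb{R}}g(v)\cos\tau v\,dv\leq\min\Bigl\{\frac56,\frac{15}{2\tau^2}\Bigr\}.
\end{equation}
Integration by parts gives
\begin{equation}\label{eqG}
G(\xi):=\xi\int_0^1g(v)e^{-\xi v}\,dv=\frac{\xi^5-10\xi^3+30\xi^2-120+30(\xi+2)^2e^{-\xi}}{\xi^5}.
\end{equation}

\begin{prop}\label{propMain}
Let $P$ be admissible, and let $m\geq1$, $\LL\geq100$ and $\xi\geq1/2$.
Suppose that $L_m(\beta+i\gamma)=0$ with $\beta\geq1-1/\LL$, and put $T=\max\{1,\abs{\gamma}\}$.
Let $a=a_{0,0}$ if $\abs{\gamma}\geq1$, let $a=a_{0,0}+a_{0,1}+a_{0,2}$ otherwise, and set
\[
\Delta=4G(\xi)\,a_{m,1}-\tfrac53\,\xi a.
\]
Then
\begin{equation}\label{eqMaster}
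\Delta\LL\leq A\log T+B\log((J+1)kq).
\end{equation}
\end{prop}

\begin{proof}
Put $U=\xi\LL\geq50$.
Following the device of Odlyzko and Poitou \cite{Poitou}, we take $F(u)=g(u/U)/\cosh(u/2)$.
On the lines $\sigma=0$ and $\sigma=1$ we have $\re\Phi(s)=U\hat g(Ut)\geq0$, and $\Phi(s)\to0$ uniformly between them as $\abs{t}\to\infty$.
Hence $\re\Phi(s)\geq0$ for $0\leq\sigma\leq1$.
We apply \eqref{eqWeil} with $\tau=l\gamma$, multiply by $a_{j,l}$, and sum over $j$ and $l$.

By Lemma~\ref{lemLocal}, the prime powers contribute
\[
2\sum_n\frac{\Lambda(n)}{\sqrt n}F(\log n)\int P(\theta,\gamma\log n)\,d\mu_n(\theta)\geq0.
\]
Every zero makes a nonnegative contribution as well.
We retain only the two distinct zeros $\beta+i\gamma$ and $1-\beta+i\gamma$ in the term $(j,l)=(m,1)$.
These give
\begin{align*}
4a_{m,1}\int_0^\infty g(u/U)\frac{\cosh((\beta-\frac12)u)}{\cosh(u/2)}\,du
&\geq4a_{m,1}\int_0^\infty g(u/U)e^{-u/\LL}\,du\\
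&=4a_{m,1}G(\xi)\LL.
\end{align*}

We turn to the right side of \eqref{eqWeil}.
For $\re w>0$, Euler--Maclaurin summation gives
\[
\Bigl\lvert\frac{\Gamma'}{\Gamma}(w)-\log w+\frac1{2w}\Bigr\rvert\leq\frac14\int_0^\infty\frac{dx}{\abs{x+w}^3}\leq\frac1{4\abs{w}^2},
\]
so $\re\Gamma'/\Gamma(w)\leq\re\Gamma'/\Gamma(w+1)\leq\log\abs{w+1}$.
Also, $\Phi(\frac12+iv)/2\pi$ is a probability density with second moment $-F''(0)=10/U^2+1/4<1$.
Put $T_0=1$ and $T_1=T_2=T$.
By Jensen's inequality, each $\kappa$ contributes at most
\[
\log\frac{\frac72+\frac12(j+1)k+2T_l}{2\pi}\leq\log\frac{3.25\,(j+1)kT_l}{2\pi}\leq\log((j+1)kT_l)-\frac12.
\]
Thus the right side of \eqref{eqWeil} is at most
\[
2\delta_jU\hat g(Ul\gamma)-\tfrac12+(j+1)\log((J+1)kqT_l).
\]
By \eqref{eqGhat}, the quantity $2U\hat g(Ul\gamma)$ is always at most $5U/3$, and it is at most $15/U<1/2$ when $\abs{l\gamma}\geq1$.
Summing over $j$ and $l$ yields \eqref{eqMaster}.
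\end{proof}

\section{Constructing trigonometric polynomials}\label{secPolys}

The construction has two steps.
We first majorize $\abs{\chi_m}$ by a polynomial with nonnegative coefficients and bounded mean, whose value at $\theta=0$ is only $O(m)$.
We then multiply by a power of $\cos^2\theta$.
This concentrates the polynomial where the density of $\ST$ vanishes, so it reduces the constant term much more than the coefficient of $\chi_m$.

Write $y=\cos^2\theta=\chi_1^2/4$, and for $N\geq1$ let
\[
h_N(\theta)=\sum_{l=0}^{N-1}c_l\,y^l,\qquad c_l=4^{-l}\binom{2l}{l}.
\]
Both $y$ and $h_N$ have nonnegative coefficients.

\begin{lem}\label{lemH}
For $N\geq1$, $r\geq0$ and $0\leq\theta\leq\pi$ we have
\begin{equation}\label{eqSandwich}
1-y^N\leq h_N(\theta)\sin\theta\leq1
\end{equation}
and
\begin{equation}\label{eqHsize}
h_N(0)\leq2\sqrt{N/\pi},\qquad\av{y^rh_N}\leq\frac{4}{\pi(2r+1)},\qquad\av{y^N}\leq\frac{1}{\sqrt\pi\,N^{3/2}}.
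\end{equation}
Moreover, for every $j\geq0$,
\begin{equation}\label{eqMajorant}
\abs{\chi_j}\leq h_N+(j+1)y^N.
\end{equation}
\end{lem}

\begin{proof}
For $0<\theta<\pi$ we have $1/\sin\theta=\sum_{l\geq0}c_ly^l\geq h_N$.
Since $c_l$ decreases,
\[
\frac{1-y^N}{\sin\theta}=h_N+\sum_{l\geq N}(c_l-c_{l-N})y^l\leq h_N.
\]
This proves \eqref{eqSandwich}, which in turn gives $\av{y^rh_N}\leq\frac2\pi\int_0^\pi\cos^{2r}\theta\sin\theta\,d\theta$, the middle bound in \eqref{eqHsize}.
The other two follow from $h_N(0)=2Nc_N$, $\av{y^N}=c_N/(N+1)$ and $c_N\leq(\pi N)^{-1/2}$.
Finally, $\abs{\chi_j}(1-y^N)\leq h_N$ by \eqref{eqSandwich}, while $\abs{\chi_j}y^N\leq(j+1)y^N$.
\end{proof}

For $m\geq6$ and $N\geq1$ we define
\begin{equation}\label{eqP}
P_{m,N}(\theta,\varphi)=y^6\Bigl(\chi_m\cos\varphi+\frac{2+\cos2\varphi}{\sqrt8}\,h_N+d\,y^N\Bigr).
\end{equation}
Since $2+\cos2\varphi=1+2\cos^2\varphi\geq\sqrt8\,\abs{\cos\varphi}$, we see from \eqref{eqMajorant} that $P_{m,N}$ is admissible.
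As $d\geq7$,
\[
a_{m,1}=\av{y^6\chi_m^2}=\frac1\pi\int_0^\pi\cos^{12}\theta\,\bigl(1-\cos(2(m+1)\theta)\bigr)\,d\theta=c_6=\frac{231}{1024}.
\]
The coefficient of $\chi_m$ in $\chi_1^{12}$ is $154$, $54$, $11$, $1$ for $m=6$, $8$, $10$, $12$, and is zero for all other $m\geq6$.
Thus $a_{0,1}=\av{y^6\chi_m}\leq154/4096$.
Lemma~\ref{lemH} gives
\begin{equation}\label{eqPdata}
\begin{gathered}
a_{0,0}\leq\frac{2\sqrt2}{13\pi}+\frac{d}{\sqrt\pi\,N^{3/2}},\qquad a_{0,2}\leq\frac{\sqrt2}{13\pi},\\
A\leq d+\sqrt{\frac{N}{2\pi}},\qquad B\leq2d+3\sqrt{\frac{N}{2\pi}},\qquad J\leq12+\max\{m,2N\}.
\end{gathered}
\end{equation}

For small $m$, two squares suffice.
Both are admissible for all $m\geq1$.
The first is
\[
Q_m=\chi_1^2(\chi_m+2\cos\varphi)^2=\chi_1^2(\chi_m^2+2+4\chi_m\cos\varphi+2\cos2\varphi).
\]
Since $\av{\chi_1^2\chi_m^2}=2$, it has
\[
a_{0,0}=4,\quad a_{m,1}=8,\quad A=16d+8,\quad B=4(d+2)^2,\quad J=2d.
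\]
The second is
\begin{align*}
Q_m^*&=\bigl\lvert\sqrt2\,\chi_m+(1+\chi_{2m})e^{i\varphi}\bigr\rvert^2\\
&=2\chi_m^2+(1+\chi_{2m})^2+2\sqrt2\,\chi_m(1+\chi_{2m})\cos\varphi,
\end{align*}
for which
\[
a_{0,0}=4,\quad a_{0,1}=a_{0,2}=0,\quad a_{m,1}=4\sqrt2,\quad B=(2+\sqrt2)^2d^2,\quad J=4m.
\]

\section{Explicit results}\label{secResults}

Table~\ref{tabCases} lists our choices of $P$ and $\xi$ in four cases.
We do not need $A$ when $\abs{\gamma}<1$, since then $T=1$.
In the second row $d\geq97$, so
\[
a\leq\frac{2\sqrt2}{13\pi}+\frac{64}{97^2\sqrt\pi}<0.0731,\qquad\sqrt{\frac{d^2/16+1}{2\pi}}<\frac d{10}.
\]
In the fourth row $d\geq7$, so
\[
a\leq\frac{3\sqrt2}{13\pi}+\frac{1}{49\sqrt\pi}+\frac{154}{4096}<0.153.
\]
The bounds on $\Delta$ follow from \eqref{eqG}, which gives
\[
G(0.7)>0.24558,\qquad G(1.4)>0.41985,\qquad G(2)>0.53002.
\]

\begin{table}[t]
\centering
\caption{Parameters for Proposition~\ref{propMain}, with $d=m+1$.}\label{tabCases}
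{\small\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{lllcccccc}
$\abs{\gamma}$ & $m$ & $P$ & $\xi$ & $a_{m,1}$ & $a\leq$ & $\Delta>$ & $A\leq$ & $B\leq$\\
\hline
$\geq1$ & $\leq95$ & $Q_m$ & $1.4$ & $8$ & $4$ & $4.1$ & $20d$ & $4(d+2)^2$\\
$\geq1$ & $\geq96$ & $P_{m,\lceil d^2/16\rceil}$ & $2$ & $231/1024$ & $0.0731$ & $0.234$ & $1.1d$ & $2.3d$\\
$<1$ & $\leq5$ & $Q_m^*$ & $0.7$ & $4\sqrt2$ & $4$ & $0.89$ & & $11.66d^2$\\
$<1$ & $\geq6$ & $P_{m,d^2}$ & $0.7$ & $231/1024$ & $0.153$ & $0.043$ & & $3.2d$\\
\hline
\end{tabular}}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thmExplicit}]
Suppose that $\beta+i\gamma$ is a zero in the region \eqref{eqMain}, and let $\LL=4.88d\log T+200m\log(dkq)$.
In every row of Table~\ref{tabCases} we have $J+1\leq4d^2$, and so $(J+1)kq\leq(dkq)^2$.
Proposition~\ref{propMain} therefore gives
\begin{equation}\label{eqContra}
\LL\leq\frac A\Delta\log T+\frac{2B}{\Delta}\log(dkq).
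\end{equation}
In the first two rows $A/\Delta<4.88d$.
In the four rows, $2B/\Delta$ is less than
\[
1.952(m+3)^2,\qquad20(m+1),\qquad26.3(m+1)^2,\qquad149(m+1),
\]
respectively.
Each of these is less than $200m$ in its range of $m$; for the two quadratics it is enough to check the endpoints.
This contradicts \eqref{eqContra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmV}]
The lower bound follows from $P(0)-a_0\geq(m+1)a_m$.
For the upper bound, we put $\varphi=0$ in the last two polynomials of Table~\ref{tabCases}.
Then $a_0=a$ and $a_m\geq a_{m,1}$.
Hence $V(m)\leq11.66d^2/0.143<500d$ for $m\leq5$, and $V(m)\leq3.2d/0.007<500d$ for $m\geq6$.
\end{proof}

\section{Beyond the classical region}\label{secWide}

In Proposition~\ref{propMain} we always have $\Delta\leq4a_{m,1}$ and $B\geq A\geq(m+1)a_{m,1}$, so no choice of polynomial there can yield Theorem~\ref{thmWide}.
Instead we study the zeros of many neighbouring symmetric powers together.
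A Bessel inequality shows that few of these functions have zeros near a given point.
On the other hand, the small mean of $y^r\abs{\chi_m}$ forces strong cancellation in a positively weighted power sum of their zeros, and so few zeros cannot provide it.

The zero-counting step follows the pattern of Gallagher's log-free density estimate \cite{Gallagher}, and the last step resembles the proof of the Deuring--Heilbronn phenomenon in \cite{LMO}.
Thorner \cite{ThornerPS} has also combined two lower bounds for power sums, to obtain regions of Siegel type for general automorphic $L$-functions.

\subsection{Power sums}
In this section, sums over $\rho$ run over all zeros of the function concerned, trivial or not, with multiplicity.
For $s=1+\eta+it$ with $0<\eta\leq1$, and for an integer $\nu\geq2$, put
\[
S_j(s,\nu)=\sum_{L_j(\rho)=0}\Bigl(\frac{\eta}{s-\rho}\Bigr)^\nu,\qquad W(u)=\frac{\eta^\nu u^{\nu-1}e^{-\eta u}}{(\nu-1)!}.
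\]
Differentiating the partial fraction expansion of $L_j'/L_j$ gives
\begin{equation}\label{eqPS}
\sum_n\frac{\Lambda_j(n)}{n^{1+it}}W(\log n)=\delta_j\Bigl(\frac{\eta}{s-1}\Bigr)^\nu-S_j(s,\nu).
\end{equation}
Let $X_j(t)=(j+1)\log((j+1)kq\max\{1,\abs{t}\})$.

\begin{lem}\label{lemLinnik}
For $j\geq0$ and $s$ as above, we have
\[
\sum_{L_j(\rho)=0}\Bigl\lvert\frac{\eta}{s-\rho}\Bigr\rvert^2\ll1+\eta X_j(t).
\]
\end{lem}

\begin{proof}
The trivial zeros contribute $O(\eta^2(j+1))$.
For the others, the Hadamard product \cite[Thm.~5.6]{IK} and Stirling's formula give
\begin{equation}\label{eqHad}
0\leq\sum_{\rho\text{ nontrivial}}\re\frac1{s-\rho}=\re\frac{L_j'}{L_j}(s)+\re\frac{\delta_j}{s-1}+O(X_j(t)).
\end{equation}
In particular, $-L_l'/L_l(1+\eta)\leq\delta_l/\eta+O(X_l(0))$ for every $l$.
The polynomial $h_{j+1}+(j+1)y^{j+1}$ majorizes $\abs{\chi_j}$.
It has nonnegative coefficients, degree $2j+2$, mean $O(1)$, and value $O(j+1)$ at $0$.
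Lemma~\ref{lemLocal} therefore gives $\abs{L_j'/L_j(s)}\ll1/\eta+X_j(0)$.
We insert this in \eqref{eqHad} and use $\re(1/(s-\rho))\geq\eta/\abs{s-\rho}^2$.
\end{proof}

The next lemma is a variant of a theorem of Lagarias, Montgomery and Odlyzko \cite[Thm.~4.2]{LMO}, and the proof is theirs.

\begin{lem}\label{lemLMO}
Let $\abs{z_l}\leq1$ and $b_l\geq0$ for $l\geq0$, with $b_0=1$.
Let $H$ be a positive integer with $H\geq48\sum_lb_l\abs{z_l}$ and $\abs{z_0}^H\geq1/2$.
Then $\re\sum_lb_lz_l^\nu\geq1/16$ for some $\nu$ with $1\leq\nu\leq H$.
\end{lem}

\begin{proof}
Let $K(z)=\re\sum_{\nu=1}^H(1-\frac{\nu}{H+1})z^\nu$.
The nonnegativity of Fej\'er's kernel gives $K(z)\geq-1/2$ for $\abs{z}\leq1$, and clearly $\abs{K(z)}\leq\frac32\abs{z}$ for $\abs{z}\leq1/3$.
So $K(z)\geq-\frac32\abs{z}$ on the unit disc, while $K(\abs{z_0})\geq H/4$.
With $\alpha=\arg z_0$ we obtain
\begin{multline*}
\sum_{\nu=1}^H\Bigl(1-\frac{\nu}{H+1}\Bigr)(1+\cos\nu\alpha)\re\sum_lb_lz_l^\nu\\
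=\sum_lb_l\Bigl(K(z_l)+\frac{K(z_le^{i\alpha})+K(z_le^{-i\alpha})}{2}\Bigr)\geq\frac H8-3\sum_lb_l\abs{z_l}\geq\frac H{16}.
\end{multline*}
The weights on the left are nonnegative and have sum at most $H$.
\end{proof}

\subsection{Neighbouring symmetric powers}
For bounded $m$, Theorem~\ref{thmWide} follows from Theorem~\ref{thmExplicit}.
We may therefore assume that $m$ exceeds a large absolute constant.
Fix a real number $\gamma$, and put
\[
X=X_m(\gamma),\qquad r=\lfloor d^{1/100}\rfloor,\qquad D=\log r,\qquad N=\lceil d^{4/5}\rceil.
\]
For $\abs{l}\leq r$ let $b_l=\binom{2r}{r+l}/\binom{2r}{r}$, so that $0<b_l\leq b_0=1$.
In the next two lemmas we suppose that
\begin{equation}\label{eqRange}
\abs{j-m}\leq m/4,\quad\abs{t-\gamma}\leq1,\quad1\leq a\leq3D,\quad\eta=a/X,\quad s=1+\eta+it.
\end{equation}
Under these conditions, Lemma~\ref{lemLinnik} gives
\begin{equation}\label{eqLinnik}
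\sum_{L_{j+2l}(\rho)=0}\Bigl\lvert\frac{\eta}{s-\rho}\Bigr\rvert^2\ll a\qquad(\abs{l}\leq r).
\end{equation}

\begin{lem}\label{lemBessel}
Uniformly for $\nu\geq2$, we have
\begin{align}
\sum_{\abs{l}\leq r}b_lS_{j+2l}(s,\nu)&\ll r^{-1/2},\label{eqSmall}\\
\sum_{\abs{l}\leq r}\abs{S_{j+2l}(s,\nu)}^2&\ll1.\label{eqBessel}
\end{align}
\end{lem}

\begin{proof}
Define a positive linear functional by
\[
E(\Psi)=\sum_n\frac{\Lambda(n)}{n}W(\log n)\int\Psi\,d\mu_n.
\]
By \eqref{eqPS} and Lemma~\ref{lemLocal}, for any numbers $x_l$,
\begin{equation}\label{eqDom}
\Bigl\lvert\sum_{\abs{l}\leq r}x_l\chi_{j+2l}\Bigr\rvert\leq\Psi\quad\text{implies}\quad\Bigl\lvert\sum_{\abs{l}\leq r}x_lS_{j+2l}(s,\nu)\Bigr\rvert\leq E(\Psi).
\end{equation}

We first evaluate $E$ on polynomials of degree at most $3N$.
Let $0\leq l\leq3N$, and write $X_l=X_l(0)$.
Every zero of $L_l$ satisfies $\abs{1-\rho}\gg1/X_l$.
This follows from Theorem~\ref{thmExplicit} if $l\geq1$, and is clear if $l=0$.
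Hence $\abs{1+\eta-\rho}\geq\abs{1-\rho}\gg\abs{1+1/X_l-\rho}$.
Since $\abs{\eta/(1+\eta-\rho)}\leq1$, equation \eqref{eqPS} and Lemma~\ref{lemLinnik} give
\[
\abs{E(\chi_l)-\delta_l}\leq\sum_{L_l(\rho)=0}\frac{\eta^2}{\abs{1+\eta-\rho}^2}\ll\eta^2X_l^2\ll\frac{D^2(l+1)^2}{d^2}.
\]
For $\Psi=\sum\alpha_l\chi_l$, put $\norm{\Psi}=\sum(l+1)\abs{\alpha_l}$.
This norm is submultiplicative by \eqref{eqCG}.
It equals $\Psi(0)$ when the coefficients are nonnegative, and $\norm{\cos l\theta}\leq l+1$ for $l\geq0$.
If $\deg\Psi\leq3N$ and $\norm{\Psi}\ll r^2d$, we conclude that
\begin{equation}\label{eqEquid}
E(\Psi)=\av{\Psi}+O(D^2Nr^2/d)=\av{\Psi}+O(1/r).
\end{equation}

To prove \eqref{eqSmall}, note that $\sum_lb_l\chi_{j+2l}=y^r\chi_j/c_r$ by the binomial theorem, and that $\abs{y^r\chi_j}\leq\Psi_1:=y^r(h_N+2d\,y^N)$.
By Lemma~\ref{lemH} we have $\norm{\Psi_1}\ll d$ and $\av{\Psi_1}\ll1/r+dN^{-3/2}\ll1/r$.
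Since $c_r\gg r^{-1/2}$, the bound follows from \eqref{eqDom} and \eqref{eqEquid}.

To prove \eqref{eqBessel}, let $x_l$ be real numbers with $\sum x_l^2=1$.
Put $Y=\sum x_l\chi_{j+2l}$ and $Z=\sum x_le^{2il\theta}$.
Then $Y\sin\theta$ is the imaginary part of $e^{i(j+1)\theta}Z$, and $\abs{Y}\leq2d\sqrt{2r+1}$.
By \eqref{eqSandwich},
\[
\abs{Y}\leq\Psi_2:=\tfrac12(1+\abs{Z}^2)h_N+2d\sqrt{2r+1}\,y^N.
\]
Here $\abs{Z}^2$ is a cosine polynomial of degree at most $4r$ and norm $O(r^2)$, so \eqref{eqEquid} applies to $\Psi_2$.
By Lemma~\ref{lemH} and Parseval's identity,
\[
\av{\Psi_2}\leq\frac1\pi\int_0^\pi(1+\abs{Z}^2)\,d\theta+O\bigl(d\sqrt r\,N^{-3/2}\bigr)\ll1.
\]
Thus $\sum x_lS_{j+2l}(s,\nu)\ll1$.
Choosing $x_l$ proportional to the real parts of the $S_{j+2l}(s,\nu)$, and then to the imaginary parts, gives \eqref{eqBessel}.
\end{proof}

\begin{lem}\label{lemDensity}
There is an absolute constant $C_1>0$ such that $\prod_{\abs{l}\leq r}L_{j+2l}$ has at most $e^{C_1a}$ zeros with $\abs{1+it-\rho}\leq a/X$.
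\end{lem}

\begin{proof}
Suppose that $L_{j+2l}$ has a zero in this disc.
Then the largest modulus of the numbers $(\eta/(s-\rho))^2$, over the zeros of $L_{j+2l}$, lies in $[1/4,1]$.
Divide these numbers by that modulus, and apply Lemma~\ref{lemLMO} with all weights equal to $1$.
By \eqref{eqLinnik} we may take $H\ll a$, independent of $l$.
We find that $\abs{S_{j+2l}(s,2\nu)}\geq4^{-H}/16$ for some $\nu\leq H$.
By \eqref{eqBessel}, this happens for only $O(16^HH)$ values of $l$.
By \eqref{eqLinnik}, each of these accounts for $O(a)$ zeros in the disc.
\end{proof}

\subsection{Proof of Theorem~\ref{thmWide}}
Put $C_2=3C_1+6$, $\ell=\lceil C_2D\rceil$, $\eta=D/X$ and $s=1+\eta+i\gamma$.
For a zero $\rho$, write
\[
z=u+iv=(1+i\gamma-\rho)X,\qquad w_\rho=\Bigl(\frac{\eta}{s-\rho}\Bigr)^\ell=\Bigl(1+\frac zD\Bigr)^{-\ell}.
\]
Then $u\geq0$ and $\abs{w_\rho}\leq1$.
We claim that if $\abs{j-m}\leq m/4$, then
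\begin{equation}\label{eqMass}
\sum_{\abs{l}\leq r}\ \sum_{L_{j+2l}(\rho)=0}\abs{w_\rho}\ll D^{1/2}.
\end{equation}
If $\abs{z}>D$, then $\abs{1+z/D}^2>2$.
By \eqref{eqLinnik}, such zeros contribute $O(2^{-\ell/2}rD)$, which is $O(1)$ because $\ell\geq6\log r$.
If $\abs{z}\leq D$, then the inequality $\log(1+x)\geq x/3$ for $0\leq x\leq3$ gives
\[
\abs{w_\rho}\leq\exp\Bigl(-\frac\ell6\Bigl(\frac{2u}{D}+\frac{v^2}{D^2}\Bigr)\Bigr)\leq\exp\Bigl(-(C_1+2)u-\frac{v^2}{D}\Bigr).
\]
We cover this half-disc by the unit squares $a-2\leq u<a-1$, $b\leq v<b+1$, where $a$ and $b$ are integers with $2\leq a\leq D+2$ and $\abs{b}\leq D+1$.
By Lemma~\ref{lemDensity} with $t=\gamma-b/X$, each square contains at most $e^{C_1a}$ zeros.
These zeros therefore contribute $\ll\sum_ae^{-2a}\sum_be^{-b^2/D}\ll D^{1/2}$, which proves \eqref{eqMass}.

Now suppose that $L_m(\beta+i\gamma)=0$ with
\begin{equation}\label{eqAssume}
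(1-\beta)X\leq\frac{\log D}{8C_2}.
\end{equation}
Let $M_j$ be the largest value of $\abs{w_\rho}$ over the zeros of $L_j$.
Since $\ell\leq2C_2D$, we have $M_m\geq D^{-1/4}$.
The weights $b_l$ are small for large $\abs{l}$, so we centre them at a nearly extremal zero.
Choose $j\in[m/2,2m]$ to maximize $M_j\exp(-\abs{j-m}/r^2)$.
Then $M_j\geq D^{-1/4}$ and $\abs{j-m}\leq r^2\log D\leq m/4$, and
\[
M_{j+2l}\leq M:=M_je^{2/r}\qquad(\abs{l}\leq r).
\]

We apply Lemma~\ref{lemLMO} to the numbers $w_\rho/M$, giving weight $b_l$ to each zero of $L_{j+2l}$, and taking $z_0$ from a zero of $L_j$ at which $M_j$ is attained.
By \eqref{eqMass} we may take $H\ll D^{3/4}$, and then $\abs{z_0}^H=e^{-2H/r}\geq1/2$.
Hence, for some $\nu\leq H$,
\[
\Bigl\lvert\sum_{\abs{l}\leq r}b_lS_{j+2l}(s,\ell\nu)\Bigr\rvert\geq\frac{M^\nu}{16}\geq\exp\bigl(-O(D^{3/4}\log D)\bigr).
\]
By \eqref{eqSmall}, the left side is $O(e^{-D/2})$.
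This is a contradiction for large $m$, so no zero satisfies \eqref{eqAssume}.
Since $\log D\gg\log\log(m+2)$, Theorem~\ref{thmWide} follows.\qed

\subsection{Potential improvements}
The constant $200$ in Theorem~\ref{thmExplicit} was chosen to keep the number of cases small, and a numerical search of the kind made in \cite{MT} should lower it considerably.
We have not computed the constant in Theorem~\ref{thmWide}.
The main limitation is that the gain there comes from the degree and not from the height.
For fixed $m\geq1$, both of our regions still have the classical shape in $t$.
We have not been able to show that $(1-\beta)\log\abs{\gamma}\to\infty$ along the zeros $\beta+i\gamma$ of a single such $L_m$, let alone obtain a zero-free half-plane.

\section{Applications}\label{secApps}

From \eqref{eqThorner}, Thorner \cite{Thorner} obtained the Sato--Tate law with error term
\[
O\Bigl(\pi(x)\frac{\log(kq\log x)}{\sqrt{\log x}}\Bigr).
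\]
With our regions, the same strategy saves almost a full logarithm.

\begin{cor}\label{corST}
For every interval $I\subseteq[0,\pi]$ and all $x\geq16$,
\[
\#\{p\leq x:p\nmid q,\ \theta_p\in I\}=\ST(I)\pi(x)+O\Bigl(\pi(x)\frac{\log(kq\log x)\log\log x}{\log x}\Bigr).
\]
For fixed $f$, the error term is
\[
O_f\Bigl(\pi(x)\frac{(\log\log x)^2}{\log x\,\log\log\log x}\Bigr).
\]
\end{cor}

\begin{proof}
Put $\lambda=\log x$ and $M=\lfloor\varepsilon\lambda/(\log(kq\lambda)\log\lambda)\rfloor$, where $\varepsilon>0$ is a small absolute constant.
We may assume that $x$ is large and $M\geq2$, since otherwise the first claim is trivial.
Then $M+1\leq\lambda$ and $\log(kq)\leq\lambda$.
Let $1\leq m\leq M$.
If $\varepsilon$ is small enough, Theorem~\ref{thmExplicit} and the functional equation show that the nontrivial zeros $\beta+i\gamma$ of $L_m$ satisfy
\begin{equation}\label{eqSave}
x^{\max\{\beta,1-\beta\}}\leq x\lambda^{-15}\qquad(\abs{\gamma}\leq\lambda^{30}).
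\end{equation}
By Lemma~\ref{lemLinnik} with $\eta=1$, there are $O(\lambda^2\log(\abs{t}+2))$ nontrivial zeros with $\abs{\gamma-t}\leq1$.

Choose a smooth function $w$ with $0\leq w\leq1$ and $w''\ll\lambda^8$, which equals $1$ on $[\lambda-4\log\lambda,\lambda]$ and is supported within $\lambda^{-4}$ of this interval.
We apply \eqref{eqWeil} with $j=m$, $\tau=0$ and $F(u)=e^{\abs{u}/2}w(\abs{u})/\abs{u}$, so that $F(0)=0$.
Two integrations by parts give
\[
\Phi(s)\ll\frac{\lambda^8x^{\max\{\sigma,1-\sigma\}}}{1+t^2}\qquad(0\leq\sigma\leq1).
\]
The zeros therefore contribute $O(x\lambda^{-5})$, and the gamma factors contribute $O(x^{1/2}\lambda^{10})$.
Since $\abs{\Lambda_m(n)}\leq\lambda\Lambda(n)$, removing the smoothing, the higher prime powers and the primes dividing $q$ costs $O(x\lambda^{-3})$.
Hence
\begin{equation}\label{eqCharSum}
\sum_{p\leq x,\ p\nmid q}\chi_m(\theta_p)\ll x\lambda^{-3}\qquad(1\leq m\leq M).
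\end{equation}

The indicator function of $I$ has a majorant and a minorant $\sum_{m=0}^M\alpha_m^\pm\chi_m$, with $\alpha_0^\pm=\ST(I)+O(1/M)$ and $\alpha_m^\pm\ll1/m$ for $m\geq1$.
These are Selberg's polynomials; see \cite[Lemma~3.1]{RT}.
By \eqref{eqCharSum}, the error term is $O(\pi(x)/M+x\lambda^{-3}\log M)=O(\pi(x)/M)$, which is the first claim.
For fixed $f$ and large $x$, Theorem~\ref{thmWide} gives \eqref{eqSave} for all $m\leq M=\lfloor\varepsilon\lambda\log\log\lambda/(\log\lambda)^2\rfloor$, and the second claim follows in the same way.
\end{proof}

\end{document}
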